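\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal moment condition for the specular boundary layer]{The optimal moment condition for the Boltzmann boundary layer with specular boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

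\begin{abstract}
We study the steady hard sphere Boltzmann equation in half-space with perturbed specular reflection. Existence, uniqueness and continuity of the boundary layer are proved for small integrable boundary data whose flux has a finite $|v|^2\sqrt{\log|v|}$ moment, and for sources with no prescribed rate of decay in space. Earlier results require Gaussian decay in velocity. The moment is optimal: for data with a nonnegative tail it is also necessary. In particular, a finite energy flux does not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the steady Boltzmann equation
\begin{equation}\label{eq}
v_3\partial_xF=Q(F,F)+\cS,\qquad (x,v)\in\R_+\times\R^3,
\end{equation}
for a gas of hard spheres. With a convenient unit of length,
\[
Q(F,F)(v)=\frac1{2\pi}\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot n|\,\{F(u')F(v')-F(u)F(v)\}\,dn\,du,
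\]
where $u'=u+[(v-u)\cdot n]n$ and $v'=v-[(v-u)\cdot n]n$. The operator $Q$ and its gain and loss parts $Q_\pm$ are extended to \emph{symmetric} bilinear forms. At the wall and at infinity we require
\begin{gather}
F(0,v)|_{v_3>0}=F(0,Rv)+F_b(Rv),\qquad Rv=(v_1,v_2,-v_3),\label{bc}\\
\lim_{x\to\infty}F(x,v)=\mu(v):=(2\pi)^{-3/2}e^{-|v-\mathfrak u|^2/2},\qquad \mathfrak u_3=0,\label{ff}
\end{gather}
where $F_b$ vanishes for $v_3\ge0$. The usual solvability conditions are
\begin{equation}\label{solv}
\int_{\R^3}(1,v_1,v_2,|v|^2)\,v_3F_b\,dv=0,\qquad \int_{\R^3}(1,v,|v|^2)\,\cS(x,v)\,dv=0 .
\end{equation}

For prescribed incoming data, the linear half-space theory is due to Bardos-Caflisch-Nicolaenko \cite{BCN} and Coron-Golse-Sulem \cite{CGS}, and nonlinear layers were constructed in \cite{UYY,Go,LY}. Problem \eqref{eq}--\eqref{ff} was first solved by Golse-Perthame-Sulem \cite{GPS} in an $L^2_v$ setting. Huang-Jiang-Wang \cite{HJW} obtained a unique continuous solution with pointwise bounds, under the assumption that
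\begin{equation}\label{old}
\|w\mu^{-1/2}F_b\|_{L^\infty}+\|(1+|v|)^{-1}w\mu^{-1/2}e^{\s_0x}\cS\|_{L^\infty}
\end{equation}
is small, where $w=(1+|v|^2)^{\beta/2}e^{\varsigma|v-\mathfrak u|^2}$, $\beta\ge3$, $0\le\varsigma<\frac14$. Later work treats diffuse reflection \cite{HW}, soft potentials \cite{OW}, and all cutoff kernels with Maxwell reflection \cite{JLW} or incoming data \cite{JLWY}. In all these results $\mu^{-1/2}F_b$ lies in a weighted $L^2$ or $L^\infty$ space, although \eqref{solv} makes sense as soon as the energy flux of $F_b$ is finite. For the time-dependent equation on the torus, Gualdani-Mischler-Mouhot \cite{GMM} replaced Gaussian decay by any moment of order larger than $2$. We know of no such result for boundary layers. Here we go below every power larger than $2$ and find the exact threshold.

We fix some notation. The letters $c,C$ denote positive constants, $\lv=(1+|v|^2)^{1/2}$, and $g^\pm$ are the positive and negative parts of $g$. The space $L^1_k$ has the norm $\|g\|_k=\int\lv^k|g|\,dv$. For functions of $(x,v)$, with $x$ in $\R_+$ or $\R$, the space $U$ has the norm
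\[
\|f\|_U=\sup_x\int_x^{x+1}\|f(x')\|_3\,dx' .
\]
A \emph{solution} of \eqref{eq}--\eqref{ff} is a function $F\in U$ with $\sup_{x\ge0}\|F(x)\|_1<\infty$, such that \eqref{ff} holds in $L^1_1$ and, for a.e.\ $v$, $F(\cdot,v)$ is locally absolutely continuous on $[0,\infty)$ and satisfies \eqref{eq}, \eqref{bc}. The third moment gives $Q_\pm(F,F)$ finite energy, so that collisions conserve energy.

The weight and the norm of the data are
\begin{gather*}
W(v)=\lv^2\sqrt{\log(e+|v|)},\qquad \|g\|_W=\int W|g|\,dv,\\
\cN=\|F_b\|_1+\|v_3F_b\|_W+\int_0^\infty\|\cS(x)\|_W\,dx+\int_{|v_3|<1}\sup_x|\cS(x,v)|\,dv .
\end{gather*}

\begin{theorem}\label{thm1}
There are constants $\delta_0,\delta_1,c,C>0$, depending only on $\mathfrak u$, with the following property. If \eqref{solv} holds and $\cN\le\delta_0$, then \eqref{eq}--\eqref{ff} has exactly one solution with $\sup_x\|F(x)-\mu\|_1\le\delta_1$. It belongs to $C([0,\infty);L^1_1)$ and satisfies
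\begin{equation}\label{est}
\sup_{x\ge0}\int_{\R^3}\big(\lv+|v_3|\lv^2\big)|F-\mu|\,dv+\|F-\mu\|_U\le C\cN .
\end{equation}
Moreover, if $k>2$, $0<\s\le c\min\{1,\sqrt{k-2}\}$ and
\[
\cN_{k,\s}:=\|F_b\|_1+\|v_3F_b\|_k+\big\|\sup_xe^{\s x}|\cS|\big\|_k<\infty,
\]
then $\|F(x)-\mu\|_1\le C_\s\cN_{k,\s}e^{-\s x}$. No smallness of $\cN_{k,\s}$ is needed.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\cS=0$.
\begin{enumerate}[(1)]
\item Assume $\|v_3F_b^-\|_W<\infty$, as is the case when $F_b\ge-C\mu$. If \eqref{eq}--\eqref{ff} has a solution, of any size, such that either $F\ge0$ or $\inf_x\int F\,dv>0$, then $\cN<\infty$.
\item The solution of Theorem \ref{thm1} satisfies
\[
\int_{|v-\mathfrak u|\le1}|F(0,v)-\mu|\,dv\ge c\|v_3F_b^+\|_W-C\big(\|v_3F_b^-\|_W+\|v_3F_b\|_2+\cN^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\cS=0$, and let $F_b\ge-C\mu$ satisfy \eqref{solv}. By the two theorems, the small positive multiples of $F_b$ generate a layer with density bounded away from zero if and only if
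\[
\int_{\R^3}\Big(\lv+|v_3||v|^2\sqrt{\log(e+|v|)}\Big)|F_b|\,dv<\infty .
\]
For a tail $|v|^{-6}(\log|v|)^{-b}$ this means $b>\frac32$, whereas the energy flux is finite for $b>1$.

Part (2) shows that the threshold is not produced by our definition of solution. Take a smooth bump near $(0,0,-m)$, with $\|v_3F_b\|_W$ equal to a fixed small number, and restore \eqref{solv} by adding $O((\log m)^{-1/2})$ multiples of fixed bumps. As $m\to\infty$, these data tend to zero in every norm obtained from $\cN$ by replacing $W$ with a weight $o(W)$. Yet $F(0,\cdot)$ does not tend to $\mu$, even in $L^1_{\rm loc}$.
\end{remark}

\begin{remark}
The quantity \eqref{old} controls both $\cN$ and $\cN_{3,\s_0}$. Thus Theorem \ref{thm1} applies to the data of \cite{HJW} and gives the same solution. For small $\s_0$ it gives decay at the rate $\s_0$ itself, while the smallness threshold of \cite{HJW} tends to zero as the rate approaches $\s_0$. Our estimates are integral in $v$, as they must be for integrable data. Like \cite{HJW}, Theorem \ref{thm1} is limited to hard spheres and to solutions near $\mu$, and it does not assert that $F\ge0$.
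\end{remark}

Here is the heuristic reason for the weight. A particle of speed $|v|\gg1$ starts a cascade which keeps its energy for about $\log|v|$ generations. The mean free path of hard spheres stays of order one, so this energy performs a random walk and is released at distance $\sqrt{\log|v|}$. Conducting it back to the wall takes a temperature difference of order $|v|^2\sqrt{\log|v|}$.

The same picture shows the main difficulty. A small error in the density is repeated in each generation, so $Q(F-\mu,F-\mu)$ cannot be treated directly as a perturbation. We keep the density in the linear operator, and prove that what remains of the nonlinear term gains velocity decay after one more collision (Lemma \ref{key}).

Several tools are borrowed. The splitting of the linearized operator and the Povzner constant $4/(k+2)$ follow \cite{GMM}. The change to optical depth is classical, see \cite{AN}, and so is the use of plane integrals of the gain term \cite{Ma}. Smoothing by the iterated gain term appears in \cite{Ab}, and a logarithmic moment plays a related role in the spatially homogeneous theory \cite{Lu}. The treatment of the degenerate fluid modes is a variant of \cite{BCN,Go}. Green's functions for steady flows were used in \cite{LY}.

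Section \ref{P} collects the estimates on the collision and transport operators. Section \ref{L} solves the linearized problem. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{M} and \ref{N}.

\section{Preliminary}\label{P}

After a translation in $(v_1,v_2)$ we may assume $\mathfrak u=0$. Throughout,
\[
\alpha=\tfrac1{12},\qquad q=3-\alpha,\qquad \psi=(\psi_0,\dots,\psi_4)=(1,v_1,v_2,v_3,|v|^2).
\]
Put $\nu[g](v)=\int|v-u|g(u)\,du$ and $\nu=\nu[\mu]$. Then $\max\{1,|v|\}\le\nu\le|v|+C$ and $|\nabla\nu|\le1$. The linearized operator is
\[
\cL g=2Q(\mu,g)=\cK_+g-\cK_-g-\nu g,\qquad \cK_+g=2Q_+(\mu,g),\quad \cK_-g=\mu\,\nu[g],
\]
and $\cK=\cK_+-\cK_-$. A star denotes the adjoint with respect to $dv$. We use the following facts.

\begin{enumerate}[(I)]
\item We have $Q_+(g,\bar g)=\iint g(v)\bar g(u)\,m_{v,u}\,dv\,du$, where $m_{v,u}$ is the measure
\begin{equation}\label{m}
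m_{v,u}(\phi)=\frac1\pi\int_{\mathbb S^2}[(v-u)\cdot n]^+\,\phi\big(u+[(v-u)\cdot n]n\big)\,dn .
\end{equation}
It has mass $|v-u|$ and is uniform on the sphere with diameter $[u,v]$, whose points $p$ satisfy $|p|^2\le|v|^2+|u|^2$. By Archimedes' theorem, its image under $p\mapsto p\cdot n$, $|n|=1$, is Lebesgue measure on an interval. Given $p\cdot n$, the point $p$ is uniform on a circle.

\item For $0\le k\le3$, $\|Q_\pm(g,\bar g)\|_k\le C(\|g\|_0\|\bar g\|_{k+1}+\|g\|_{k+1}\|\bar g\|_0)$.

\item Let $\cB_0^*\phi(v)=2m_{v,0}(\phi)-|v|\phi(v)$. Under the normalized measure $m_{v,0}/|v|$, the quantity $|p|^2/|v|^2=p\cdot v/|v|^2$ is uniform on $[0,1]$. This gives
\begin{equation}\label{table}
\begin{aligned}
\cB_0^*|v|^k&=-\tfrac{k-2}{k+2}|v|^{k+1},&\qquad \cB_0^*(v_3|v|^{k-1})&=-\tfrac{k-1}{k+3}v_3|v|^k,\\
\cB_0^*(|v|^2\log|v|)&=-\tfrac14|v|^3,& \cB_0^*v_3^2&=\tfrac16|v|^3-\tfrac12v_3^2|v| .
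\end{aligned}
\end{equation}
Replacing $u$ by $0$ moves the points and the mass of $m_{v,u}$ by at most $|u|$. Hence, if $1\le k\le3$ and $|\phi|+\lv|\nabla\phi|\le C\lv^k$, then
\begin{equation}\label{asy}
\cK_+^*\phi-\nu\phi=\cB_0^*\phi+O(\lv^k).
\end{equation}

\item Let $H=L^2(\mu^{-1}dv)$, $H_\nu=L^2(\nu\mu^{-1}dv)$ and $\mathbb N=\operatorname{span}\{\psi_i\mu\}$. The following is classical \cite{Gl}. The form $\langle-\cL g,\bar g\rangle_H$ is symmetric and bounded on $H_\nu$, has kernel $\mathbb N$, and is $H_\nu$-coercive on $\mathbb N^\perp$. The operators $\cK_\pm$ are compact on $H$. The kernels of $\mu^{-1/2}\cK_\pm\mu^{1/2}$ are bounded by $C|v-u|^{-1}e^{-c|v-u|^2}$, so that
\begin{equation}\label{grad}
\|\cK_\pm g\|_H\le C\|\mu^{-1/2}g\|_0 .
\end{equation}

\item Let $F=\mu+f$ be a solution, with $\int\|\cS\|_2dx<\infty$ and $\int\psi\cS\,dv=0$. By (II), $\|Q(F,F)\|_2\le C\|f\|_3$, where $C$ depends on $\sup_x\|F\|_0$. Hence $v_3f$ is continuous with values in $L^1_2$, and
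\begin{equation}\label{flux}
\sup_x\|v_3f(x)\|_2\le C\|f\|_U+C\int\|\cS\|_2\,dx .
\end{equation}
The fluxes $\int v_3\psi_if\,dv$ are constant. For $i=3$ the constant is zero, since $\int_x^{x+1}\|f\|_2\to0$ by interpolation. The other four vanish at $x=0$ if \eqref{solv} holds.

We call a function on $\R\times\R^3$ \emph{symmetric} if it is invariant under $(x,v)\mapsto(-x,Rv)$. For the symmetric extensions of $F$ and $\cS$, \eqref{eq} and \eqref{bc} are equivalent to
\begin{equation}\label{line}
v_3\partial_xF=Q(F,F)+\Sigma\quad\text{on }\R\times\R^3,\qquad \Sigma=\cS+\bd G_b .
\end{equation}
Here $\bd$ is the Dirac mass at $x=0$ and $G_b=|v_3|\{F_b(v)+F_b(Rv)\}$. Under \eqref{solv}, $\int\psi G_b\,dv=0$.
\end{enumerate}

The fundamental solution of $v_3\partial_z+\nu$ is
\[
E(z,v)=|v_3|^{-1}e^{-\nu z/v_3}\one_{z/v_3>0}.
\]
Note that $\nu|z|/|v_3|\ge|z|$. Let $T$ be convolution in $z$ with $E$, and let $Z=z\partial_z$. Then
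\begin{equation}\label{E}
\int e^{|z|/2}|Z^jE|\,dz\le\frac C\nu,\qquad \int e^{|z|/2}|\nabla_vZ^jE|\,dz\le\frac C{v_3^2},\qquad j=0,1,\quad v_3\neq0 .
\end{equation}
Since $(Z+1)f=\partial_z(zf)$, we also have
\begin{equation}\label{leib}
Z(f*g)=Zf*g+f*Zg+f*g .
\end{equation}

Write $[g,\bar g]_p=\|g\|_1\|\bar g\|_p+\|g\|_p\|\bar g\|_1$. In the next lemma, (II) alone would give the index $3+\alpha$ on the right. The cancellation lowers it to $3-\alpha$.

\begin{lemma}\label{key}
Let $g,\bar g\in L^1_3$ with $\int g\,dv=\int\bar g\,dv=0$. Then, for $j=0,1$,
\[
\int_\R e^{|z|/2}\big\|\cK_+\big(Z^jE(z)\,Q(g,\bar g)\big)\big\|_{2+\alpha}\,dz\le C[g,\bar g]_q .
\]
\end{lemma}

\begin{proof}
{\it Step 1. Reduction to two spheres.} For a signed measure $m$ which does not charge $\{v_3=0\}$, let $\|m\|_*$ be the left side with $m$ in place of $Q(g,\bar g)$. By (II) and \eqref{E}, $\|m\|_*\le C\|m\|_{2+\alpha}$.

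As $g$ has zero mass, $|\nu[g]|=|\int(|v-u|-|v|)g(u)du|\le\|g\|_1$, and likewise for $\bar g$. This settles the loss term, because $2+\alpha\le q$. For the same reason,
\[
Q_+(g,\bar g)=\iint g(v)\bar g(u)\,(m_{v,u}-m_{v,0}-m_{0,u})\,dv\,du .
\]
By symmetry we may restrict to $0<|u|\le|v|$. Then $\|m_{0,u}\|_*\le C\langle u\rangle^{3+\alpha}\le C\langle u\rangle\lv^q$, and it remains to prove
\begin{equation}\label{two}
\|m_{v,u}-m_{v,0}\|_*\le C|u|^{1/6}\lv^q .
\end{equation}

{\it Step 2. Proof of \eqref{two}.} Regard $\mathsf k_p=Z^jE(\cdot,p)$ as an element of $Y=L^1(e^{|z|/2}dz)$. The operator $\cK_+$ sends the unit mass at $p$ to $2\int m_{p,a}\,\mu(a)da$. Fix $a$, and set
\[
D_u=\int\mathsf k_p\,m_{p,a}\;m_{v,u}(dp),\qquad L=\lv+|a|,\qquad b=L^{5/6}|u|^{1/6}.
\]
The $Y$-valued measures $D_u$ and $D_0$ are supported in a ball of radius $CL$ about the origin. We claim that $D_u-D_0$ has total variation at most $C\langle a\rangle b$. Since $2+\alpha+\frac56=q$, multiplying by $L^{2+\alpha}\mu(a)$ and integrating in $a$ then gives \eqref{two}.

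Multiply $\mathsf k_p$ by a piecewise linear function of $|p_3|$ which is $0$ for $|p_3|\le b$ and $1$ for $|p_3|\ge2b$. By (I), the slab $\{|p_3|\le2b\}$ has mass at most $4b$ for either sphere. Also $|p-a|\,\|\mathsf k_p\|_Y\le C\langle a\rangle$. So $D_u$ and $D_0$ change by at most $C\langle a\rangle b$. By \eqref{E}, the modified $\mathsf k_p$ is bounded by $C/b$ and is Lipschitz in $p$ with constant $C/b^2$.

Now use \eqref{m} for $m_{p,a}$, and for fixed $n$ disintegrate $m_{v,u}$ with respect to $t=(p-a)\cdot n$. By (I), $D_u$ is the image under $(n,t)\mapsto a+tn$ of
\[
\pi^{-1}\,t\,\one_{I_u(n)}(t)\,\bar{\mathsf k}_u(n,t)\,dn\,dt,\qquad 0<t<CL .
\]
Here $I_u(n)$ is the interval of those $t$ for which the plane $(p-a)\cdot n=t$ meets the sphere with diameter $[u,v]$, and $\bar{\mathsf k}_u$ is the mean of $\mathsf k_p$ over the circle of intersection.

The endpoints of $I_u(n)$ and $I_0(n)$ differ by at most $|u|$. If $t$ belongs to both intervals, the two circles lie in one plane, their centers differ by at most $|u|$, and their squared radii differ by at most $CL|u|$. Their radii thus differ by at most $C\sqrt{L|u|}$, and $\|\bar{\mathsf k}_u-\bar{\mathsf k}_0\|_Y\le Cb^{-2}\sqrt{L|u|}$. The total variation of $D_u-D_0$ is therefore at most
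\[
CL|u|\,b^{-1}+CL^2\sqrt{L|u|}\,b^{-2}\le Cb . \qedhere
\]
\end{proof}

For bounds that are uniform in $x$ we use the following norms. If $g$ is a function, or a measure in $x$, put
\begin{gather*}
\cT g(x,v)=\frac1{|v_3|}\int_\R e^{-\nu|x-x'|/(4|v_3|)}|g(x',v)|\,dx',\\
\|g\|_\sharp=\sup_x\|\cT g(x)\|_1,\qquad \|f\|_\infty=\operatorname*{ess\,sup}_x\|f(x)\|_1+\|\nu f\|_\sharp .
\end{gather*}
Clearly
\begin{equation}\label{sharp}
\cT g\le\min\Big\{8\nu^{-1}\sup_x|g|,\ |v_3|^{-1}\int|g|\,dx\Big\},\qquad\text{so that}\quad\|\Sigma\|_\sharp\le C\cN .
\end{equation}

\begin{lemma}\label{sup}
Let $\kappa(z)=|z|^{-1/4}e^{-|z|/8}$.
\begin{enumerate}[(1)]
\item We have $\|\cT Q_+(f,g)\|_1\le C\kappa*(\|f\|_1\|g\|_1)$ and $\|\cT\cK_\pm f\|_1\le C\kappa*\|f\|_1$. If the left sides are integrated only over $|v_3|<\eta\le1$, the bounds gain a factor $\eta^{1/4}$. Moreover $\|Q(f,g)\|_\sharp\le C\|f\|_\infty\|g\|_\infty$.
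\item If $f\in U$ and $v_3\partial_xf+\tilde\nu f=g$, where $\nu/2\le\tilde\nu(x,v)\le C\nu$, then $|f|+\cT(\nu f)\le C\cT g$.
\item If $f\in U$ and $v_3\partial_xf-\rho\cL f=g$, where $\frac12\le\rho(x)\le2$, then $\|f\|_\infty\le C\int\|f\|_1dx+C\|g\|_\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\lv\cT$ is at most $C(\nu/|v_3|)^{3/4}\kappa(x-x')$. By (I), the $m_{v,u}$-integral of $(\nu(p)/|p_3|)^{3/4}$ is at most $C(\lv+\langle u\rangle)$, with the extra factor $\eta^{1/4}$ on $|p_3|<\eta$. For $\cK_-$ and the loss term use $|\nu[g]|\le C\nu\|g\|_1$.

(2) For a.e.\ $v$, $e^{-|x|/2}f(x,v)$ is integrable in $x$. We may therefore integrate the equation from infinity, and $|f|$ is bounded by the convolution of $|g|$ with $|v_3|^{-1}e^{-\nu|z|/(2|v_3|)}$. Both estimates follow.

(3) By (1) and (2), $\|f\|_1+\|\cT(\nu f)\|_1\le C\kappa*\|f\|_1+C\|g\|_\sharp$. Insert this inequality into itself, and use that $\kappa*\kappa$ is bounded.
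\end{proof}

\section{Existence for the linearized problem}\label{L}

Let $\Psi=(v_1,v_2,|v|^2-5)$. The functions $\Psi_i\mu$ span the subspace of $\mathbb N$ on which all five fluxes $\int v_3\psi g\,dv$ vanish. Choose bounded functions $\chi=(\chi_1,\chi_2,\chi_3)$, odd in $v_3$ and supported in $|v|\le1$, and functions $e=(e_0,\dots,e_4)$ in $v_3\mathbb N$, such that
\[
\int v_3\chi_i\Psi_j\mu\,dv=\delta_{ij},\qquad\int v_3\psi_ie_j\,dv=\delta_{ij}.
\]
Both choices amount to inverting a Gram matrix. Put $\Theta(g)=\int v_3\chi g\,dv$ and $\Pi g=\Theta(g)\cdot\Psi\mu$.

We write $\equiv$ for equality up to a term $\vartheta(z)\cdot v_3\Psi\mu$, where $\vartheta$ is a distribution with values in $\R^3$. The subject of this section is the problem
\begin{equation}\label{lin}
v_3\partial_zr-\cL r\equiv a,\qquad \int v_3\psi r\,dv=0,\qquad\Theta(r)=0,\qquad z\in\R .
\end{equation}
Testing with $\chi$ shows that a solution satisfies
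\begin{equation}\label{vth}
v_3\partial_zr-\cL r+\vartheta\cdot v_3\Psi\mu=a,\qquad\vartheta=\int\chi(\cL r+a)\,dv .
\end{equation}
So $r+\theta\cdot\Psi\mu$ solves the linearized Boltzmann equation whenever $\theta'=\vartheta$. Applying $I-\Pi$ preserves the first two conditions in \eqref{lin} and enforces the third.

\begin{theorem}\label{thm3}
Problem \eqref{lin} has at most one solution in $U$. There are constants $C_0,\s_*>0$ such that $k(\s):=2+C_0\s^2\le2+\alpha$ on $[0,\s_*]$ and the following holds. Let $a=\bd G$ with $\int\psi G\,dv=0$. Then the solution $r=\cR[G]\in U$ exists in each case below.
\begin{enumerate}[(1)]
\item If $\|G\|_W<\infty$, then $\int(\|r\|_q+\|Zr\|_q)\,dz+\|r\|_U\le C\|G\|_W$.
\item If $0<\s\le\s_*$ and $G\in L^1_{k(\s)}$, then $\int e^{\s|z|}\|r\|_3\,dz\le C_\s\|G\|_{k(\s)}$.
\item If $G=Q(g,\bar g)$ with $g,\bar g$ as in Lemma \ref{key}, then
\[
\int\big(e^{\s_*|z|}\|r\|_p+\|Zr\|_q\big)\,dz\le C[g,\bar g]_p,\qquad p\in\{q,3\}.
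\]
\end{enumerate}
\end{theorem}

\subsection{The cascade of fast particles}
For a large number $\Lambda$ we split
\[
\cL=\cA+\cB,\qquad\cB=\cK_\Lambda-\nu,\qquad\cK_\Lambda g=\cK_+(\one_{|v|>\Lambda}g).
\]
Let $\zeta=(|v|^2-5)^+$. By conservation of mass and energy,
\[
(\cK_+^*-\nu)(|v|^2-5)=\int|v-u|(|u|^2-5)\mu(u)\,du=-2|v|+O(1),
\]
and $\cK_+^*(5-|v|^2)^+$ is bounded by (I). Using also the compactness of $\cK_+$, we may take $\Lambda$ so large that
\begin{equation}\label{Lam}
0\le-\cB^*\zeta\le C\lv,\qquad\|\cK_\Lambda\|_{H\to H}\le\tfrac14 .
\end{equation}

\begin{lemma}\label{super}
Let $\Lambda$ be large and $\s\ge0$ small. For $2\le k\le2+\alpha$ and $\omega(z)=(\cosh\s z)^{\pm1}$, the function
\[
\phi=\omega\,\big(1+|v|^k-\tfrac12|v|^{2-\alpha}\big)+\tfrac{k+3}{k-1}\,\omega'\,v_3|v|^{k-1}
\]
is comparable to $\omega\lv^k$. With $c,C$ independent of $k$ and $\s$, it satisfies
\begin{equation}\label{sup1}
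\nu\phi-v_3\partial_z\phi-(1+\s^2)\cK_\Lambda^*\phi\ge\omega\big\{c\lv^q+\big(c(k-2)-C\s^2\big)\lv^{k+1}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\omega'|\le\s\omega$ and $|\omega''|\le\s^2\omega$, which gives the first claim. For $|v|\le\Lambda$, $\cK_\Lambda^*\phi=0$ and the left side is at least $\frac12\nu\phi$.

For $|v|>\Lambda$ we use \eqref{table} and \eqref{asy}. The term $-\omega'v_3|v|^k$ in $-v_3\partial_z\phi$ cancels against $-\cB_0^*$ applied to the last term of $\phi$. What remains is at least
\[
\omega\Big\{\Big(\frac{k-2}5-C\s^2\Big)|v|^{k+1}+\Big(\frac\alpha8-\frac\s2\Big)|v|^q-C|v|^k\Big\}.
\]
Since $k\le2+\alpha<q$, the last term is absorbed when $\Lambda$ is large.
\end{proof}

We fix $\Lambda$, then $C_0$ with $cC_0-C\ge1$ in \eqref{sup1}, and then $\s_*$ small. For $G\in L^1_2$ define
\[
h[G]=\sum_{n\ge0}h_n[G],\qquad h_n[G]=(T\cK_\Lambda)^n(EG).
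\]
The map $h$ preserves positivity. By the next lemma the series converges, and $(v_3\partial_z-\cB)h[G]=\bd G$. We write $h*a=\int h[a(z')](\cdot-z')\,dz'$, and define $\cR*a$ in the same way.

\begin{lemma}\label{casc}
Let $0\le\s\le\s_*$, $k=k(\s)$ and $h=h[G]$. Then
\begin{equation}\label{c1}
\int e^{\s|z|}\big(\|h\|_q+\s^2\|h\|_3\big)\,dz+\s\int\|Zh\|_q\,dz\le C\|G\|_k,
\end{equation}
where the terms with a factor $\s$ are omitted if $\s=0$. If $G=Q(g,\bar g)$ with $g,\bar g$ as in Lemma \ref{key}, then
\begin{equation}\label{c2}
\int\big(e^{\s_*|z|}\|h\|_p+\|Zh\|_q\big)\,dz\le C[g,\bar g]_p,\qquad p\in\{q,3\}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{c1} we may take $G\ge0$. By \eqref{E} and (II), each $e^{|z|/2}\|h_n\|_{k+1}$ is integrable. With $\phi$ from Lemma \ref{super} and $\omega=\cosh\s z$,
\[
\iint(\nu\phi-v_3\partial_z\phi)h_0=\int\phi(0,v)G,\qquad\iint(\nu\phi-v_3\partial_z\phi)h_{n+1}=\iint h_n\cK_\Lambda^*\phi .
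\]
Multiply the identity for $h_n$ by $(1+\s^2)^n$, add finitely many of them, and use \eqref{sup1}. This gives
\begin{equation}\label{gen}
\sum_{n\ge0}(1+\s^2)^n\int e^{\s|z|}\big(\|h_n\|_q+\s^2\|h_n\|_{k+1}\big)\,dz\le C\|G\|_k .
\end{equation}

Next we estimate $Zh_n$. Let $\tau_0,\tau_1,\dots$ be independent standard exponential random variables. The function $\nu E(\cdot,v)$ is the density of $\tau_0v_3/\nu$. Hence $h_n(\cdot,v)$ is a positive superposition of densities $P$ of variables $X=\sum_{i=0}^na_i\tau_i$ with $a_i\ne0$. For a test function $\varphi$, integration by parts in each $\tau_i$ gives
\[
\mathbb E[X\varphi'(X)]=\mathbb E\Big[\varphi(X)\sum_{i=0}^n(\tau_i-1)\Big].
\]
Thus $\partial_z(zP)\in L^1$, with norm at most $\sqrt{n+1}$, and
\[
\int\|Zh_n\|_q\,dz\le(1+\sqrt{n+1})\int\|h_n\|_q\,dz .
\]
Since $2\s\sqrt n\le(1+\s^2)^n$, \eqref{c1} follows from \eqref{gen}.

For \eqref{c2} write $h=EG+h*a$ with $a=\cK_\Lambda(EG)$. The first term is estimated by \eqref{E} and (II). By Lemma \ref{key},
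\[
\int e^{|z|/2}\big(\|a\|_{2+\alpha}+\|Za\|_{2+\alpha}\big)\,dz\le C[g,\bar g]_q,
\]
since $\cK_+-\cK_\Lambda$ contributes only $C\|G\|_0$. Now apply \eqref{c1} with $\s=\s_*$, and \eqref{leib}.
\end{proof}

\begin{lemma}\label{comp}
If $f\in U$ and $(v_3\partial_z-\cB)f=-\bd G$ with $0\le G\in L^1_2$, then $f\le0$. In particular, $v_3\partial_z-\cB$ is injective on $U$.
\end{lemma}

\begin{proof}
Integrating from infinity gives $f\le\bar f:=T\cK_\Lambda f^+$. Here $0\le\bar f\in U$ and $(v_3\partial_z+\nu)\bar f=\cK_\Lambda f^+\le\cK_\Lambda\bar f$. Test this with $\phi$ from Lemma \ref{super}, taking $k=2$ and $\omega=1/\cosh\s z$. We obtain
\[
c\int\omega\|\bar f\|_q\,dz\le C\s^2\int\omega\|\bar f\|_3\,dz\le C\s\|\bar f\|_U .
\]
Letting $\s\to0$ gives $\bar f=0$.
\end{proof}

The weight $W$ arises from choosing $\s$ according to the speed. For $j\ge0$ let $\Omega_j=\{2^j\le\log(e+|v|)<2^{j+1}\}$ and $\s_j=2^{-j/2}\s_*$. Then $\lv^{C_0\s_j^2}\le C$ on $\Omega_j$, so
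\begin{equation}\label{dy}
\|\one_{\Omega_j}G\|_{k(\s_j)}\le C\|\one_{\Omega_j}G\|_2,\qquad c\|G\|_W\le\sum_j\s_j^{-1}\|\one_{\Omega_j}G\|_2\le C\|G\|_W .
\end{equation}

\begin{lemma}\label{mom}
For $0<\s\le\s_*$,
\begin{equation}\label{U}
\|h[G]\|_U\le C\s^{-1}\|G\|_{k(\s)},\qquad\|h[G]\|_U\le C\|G\|_W .
\end{equation}
If $G\ge0$ is integrable with compact support, then $A[G]:=\int_0^\infty\!\int v_3\zeta\,h[G]\,dv\,dz$ satisfies
\begin{equation}\label{low}
c\|G\|_W-C\|G\|_2\le A[G]\le C\|h[G]\|_U+C\|G\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. Moment equations.} Let $0\le G\in L^1_{k(\s)}$ and $h=h[G]$. Set
\[
J=\int v_3\zeta h\,dv,\qquad K=\int v_3^2|v|h\,dv,\qquad I=\int v_3^3h\,dv .
\]
These functions are integrable in $z$ by \eqref{c1}, and $|I|\le K$. By \eqref{Lam}, $0\le-J'\le C\|h\|_1$ for $z\ne0$. Hence $zJ(z)\ge0$, and
\[
0\le A[G]=-\int_0^\infty zJ'\,dz\le C\s^{-1}\|G\|_{k(\s)} .
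\]
Test the equation for $h$ with $v_3|v|$ and $v_3^2$. By \eqref{table} and \eqref{asy},
\begin{equation}\label{KI}
K'=-\tfrac15J+\epsilon_1,\qquad I'=\tfrac16\int|v|^3h\,dv-\tfrac12K+\epsilon_2 .
\end{equation}
The measures $\epsilon_i$ have total variation at most $C\|G\|_2+C\int\|h\|_2dz$. This is at most $C\|G\|_2$, by \eqref{c1} with $\s=0$. In the same way $|J|\le C\|G\|_2$. Integrating the first equation from $+\infty$, we find
\begin{equation}\label{KA}
\sup_\R K\le\tfrac15A[G]+C\|G\|_2,\qquad\inf_{(0,1)}K\ge\tfrac15A[G]-C\|G\|_2 .
\end{equation}
The second inequality gives the upper bound in \eqref{low}. The second equation in \eqref{KI}, integrated over a unit interval, gives $\|h\|_U\le C\sup K+C\|G\|_2$. This proves the first estimate in \eqref{U}, and the other follows by \eqref{dy}.

{\it Step 2. The lower bound.} Let $G\ge0$ be supported in $\Omega_j$, with $j$ large. Test the equation with $|v|^2\log|v|$ and integrate over $\R$. By \eqref{table}, and \eqref{asy} with $k=\frac52$,
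\[
\tfrac14\iint|v|^3h\,dv\,dz=\int|v|^2\log|v|\,G\,dv+O(\|G\|_2).
\]
Together with \eqref{KI}, this yields $\int K\,dz\ge c\s_j^{-2}\|G\|_2$. On the other hand, $\int e^{\s_j|z|}K\,dz\le C\s_j^{-2}\|G\|_2$ by \eqref{c1} and \eqref{dy}. So half of $\int K\,dz$ comes from an interval $|z|\le C/\s_j$, and $\sup K\ge c\s_j^{-1}\|G\|_2$. By \eqref{KA},
\[
A[G]\ge(c\s_j^{-1}-C)\|G\|_2 .
\]
After enlarging $C$ this holds for every $j$, because $A[G]\ge0$. Summing over $j$ proves \eqref{low}.
\end{proof}

\subsection{Sources with Gaussian decay}
Let $V$ be the set of $g\in H_\nu$ with $\int v_3\psi g\,dv=0$ and $\Theta(g)=0$. It is a closed subspace of codimension $8$, and $V\cap\mathbb N=\{0\}$. Since $\mathbb N$ has finite dimension, (IV) gives
\begin{equation}\label{coer}
\langle-\cL g,g\rangle_H\ge c\|g\|_{H_\nu}^2,\qquad g\in V .
\end{equation}

\begin{lemma}\label{hil}
There is $\bar\s\in(0,\frac14]$ with the following property. If $\int\psi a\,dv=0$ and the right side below is finite, then \eqref{lin} has a solution with
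\[
\|e^{\bar\s|z|}(r,Zr)\|_{L^2(\R;H_\nu)}\le C\|e^{\bar\s|z|}(a,Za)\|_{L^2(\R;H)} .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $z$. For $|\operatorname{Im}\xi|<\bar\s$ with $\bar\s$ small, the form of $i\xi v_3-\cL$ is bounded on the complexification of $V$, and it is coercive uniformly in $\xi$ by \eqref{coer}. The Lax-Milgram theorem gives $\hat r(\xi)\in V$, holomorphic in $\xi$, with $\|\hat r\|_{H_\nu}\le C\|\hat a\|_H$, such that $(i\xi v_3-\cL)\hat r-\hat a$ annihilates $V$.

This residual also annihilates $\mathbb N$, since $\hat r$ has zero fluxes. The space $V\oplus\mathbb N$ has codimension $3$, and its annihilator is spanned by the $v_3\Psi_i\mu$. Hence \eqref{lin} holds.

Differentiating in $\xi$ gives, as functionals on $V$,
\[
(i\xi v_3-\cL)\,\xi\partial_\xi\hat r=\xi\partial_\xi\hat a-\hat a-\cL\hat r .
\]
So $\|\xi\partial_\xi\hat r\|_{H_\nu}\le C\|(\hat a,\xi\partial_\xi\hat a)\|_H$. Since $\widehat{Za}=-\hat a-\xi\partial_\xi\hat a$, the Paley-Wiener theorem completes the proof.
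\end{proof}

From now on $\s_*\le\bar\s/2$. We shall twice correct the fluxes of an approximate solution, as follows. Suppose that $\int\psi G\,dv=0$, $h\in L^1(\R;L^1_3)$, $a\in L^1(\R;L^1_2)$, and
\[
(v_3\partial_z-\cL)h=\bd G-a .
\]
Put
\begin{equation}\label{corr}
\bJ=\int v_3\psi h\,dv,\qquad\tilde a=a+\bJ'\cdot v_3e-\bJ\cdot\cL e .
\end{equation}
Then $\bJ'=-\int\psi a\,dv$, $\bJ(\pm\infty)=0$ and $\int\psi\tilde a\,dv=0$. The function $h-\bJ\cdot e$ has zero fluxes, and $(v_3\partial_z-\cL)(h-\bJ\cdot e)=\bd G-\tilde a$. Consequently, if $\tilde r$ solves \eqref{lin} with source $\tilde a$, then
\begin{equation}\label{form}
r=(I-\Pi)(h-\bJ\cdot e)+\tilde r
\end{equation}
solves \eqref{lin} with source $\bd G$.

Let $\cD$ be the space with norm $\|G\|_\cD=\operatorname*{ess\,sup}_{v_3}\int\mu^{-3/5}|G|\,dv_1dv_2$. It contains $v_3e_i$ and $\cL e_i$. By (I), the operator $\cA g=\cK_+(\one_{|v|\le\Lambda}g)-\cK_-g$ is bounded from $L^1_1$ to $\cD$. By \eqref{grad} and the form of $\cK_-$, it is also bounded from $L^1_1$ to $H$.

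\begin{lemma}\label{gau}
If $G\in\cD$ and $\int\psi G\,dv=0$, then \eqref{lin} with $a=\bd G$ has a solution $r=\cR[G]$, linear in $G$, with $\int e^{\s_*|z|}(\|r\|_3+\|Zr\|_3)\,dz\le C\|G\|_\cD$.
\end{lemma}

\begin{proof}
Use \eqref{corr} with $h=EG$ and $a=\cK(EG)$. Since $|Z^jE|\le C|v_3|^{-3/4}|z|^{-1/4}e^{-|z|/2}$, \eqref{grad} gives
\[
\|Z^ja(z)\|_H\le C|z|^{-1/4}e^{-|z|/2}\|G\|_\cD,\qquad j=0,1 .
\]
It follows that $\|e^{\bar\s|z|}(\tilde a,Z\tilde a)\|_{L^2(\R;H)}\le C\|G\|_\cD$. Lemma \ref{hil} provides $\tilde r$. The estimate follows from \eqref{form}, \eqref{E} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
{\it Step 1. Uniqueness.} Let $r\in U$ solve \eqref{lin} with zero source. After mollifying in $z$, we may assume that $r$ is bounded in $L^1_3$. By \eqref{vth},
\[
(v_3\partial_z-\cB)r=a_0:=\cA r-\vartheta\cdot v_3\Psi\mu,
\]
and $a_0$ is bounded in $H\subset L^1_3$. By \eqref{c1} and Lemma \ref{comp}, $r=h*a_0=\sum_n(T\cK_\Lambda)^nTa_0$.

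For $0<\s\le1$, the operator $\nu T$ has norm at most $2$ on $L^2(e^{-\s|z|}dz;H)$. By \eqref{Lam} the series converges there, and $\nu r$ and $v_3\partial_zr$ belong to this space. Take the scalar product of \eqref{vth} with $e^{-\s|z|}r$. The term with $\vartheta$ drops out, since $r(z)\in V$. By \eqref{coer},
\[
c\int e^{-\s|z|}\|r\|_{H_\nu}^2dz\le\frac\s2\int e^{-\s|z|}\|r\|_{H_\nu}^2dz .
\]
Taking $\s$ small gives $r=0$.

{\it Step 2. Existence in cases (2) and (3).} In both cases $h=h[G]\in L^1(\R;L^1_3)$ by Lemma \ref{casc}. Use \eqref{corr} with this $h$ and $a=\cA h$. Let $\s=\s_*$ in case (3). Since $\bJ(\pm\infty)=0$,
\[
\int\big(e^{\s|z|}|\bJ|+|Z\bJ|\big)\,dz\le\frac C\s\int e^{\s|z|}|\bJ'|\,dz\le\frac C\s\int e^{\s|z|}\|h\|_1\,dz .
\]
Therefore
\[
\int\big(e^{\s|z|}\|\tilde a\|_\cD+\|Z\tilde a\|_\cD\big)\,dz\le CB,\qquad B:=\int\big(\s^{-1}e^{\s|z|}\|h\|_1+\|Zh\|_1\big)\,dz .
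\]
Take $\tilde r=\cR*\tilde a$, with $\cR$ from Lemma \ref{gau}. By \eqref{form} and \eqref{leib},
\[
\int\big(e^{\s|z|}\|r-h\|_3+\|Z(r-h)\|_3\big)\,dz\le CB .
\]
Now (2) and (3) follow from Lemma \ref{casc}. In case (2), using also \eqref{U}, we get
\begin{equation}\label{unif}
\int(\|r\|_q+\|Zr\|_q)\,dz+\|r\|_U\le C\s^{-1}\|G\|_{k(\s)},
\end{equation}
with $C$ independent of $\s$.

{\it Step 3. Existence in case (1).} Put $G_j=\one_{\Omega_j}G-\big(\int_{\Omega_j}\psi G\,dv\big)\cdot v_3e$. Then $\int\psi G_j\,dv=0$, $\sum_jG_j=G$, and $\|G_j\|_{k(\s_j)}\le C\|\one_{\Omega_j}G\|_2$. By \eqref{unif} and \eqref{dy}, $r=\sum_j\cR[G_j]$ converges and has the stated bound. \qed

\section{Proof of Theorem \ref{thm1}}\label{M}

We work with \eqref{line}. The temperature may approach its limit arbitrarily slowly, so we expand around a local Maxwellian.

{\it Step 1. Reformulation.} The Maxwellians with pressure $1$ and zero normal velocity form a three-dimensional manifold. They all have the same fluxes as $\mu$, and the tangent space at $\mu$ is spanned by the $\Psi_i\mu$. By the inverse function theorem, those near $\mu$ are parametrized by $\theta=\Theta(M-\mu)$:
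\[
M(\theta)=\mu+\theta\cdot\Psi\mu+M_2(\theta),\qquad\int v_3\psi M_2\,dv=0 .
\]
Here $M_2$ is smooth, vanishes to second order at $\theta=0$, and has Gaussian decay together with its derivatives.

Write $\rho_g=\int g\,dv$ and $g^\circ=g-\rho_g\mu$. For every $g$,
\begin{equation}\label{id}
Q(g,g)=\rho_g\cL g+Q(g^\circ,g^\circ).
\end{equation}
Let $F=M+r$ with $M=M(\theta(x))$, and let $\rho=\rho_F$. Apply \eqref{id} to $F$ and to $M$, and subtract. Then \eqref{line} becomes
\begin{gather}
v_3\partial_xr-\rho\cL r+\theta'\cdot v_3\Psi\mu=\Sigma+\Gamma,\label{non}\\
\Gamma=Q(2M^\circ+r^\circ,r^\circ)+\Gamma_1,\qquad\Gamma_1=\rho_r\cL M-v_3\partial_xM_2(\theta).\notag
\end{gather}
The first part of $\Gamma$ is covered by Theorem \ref{thm3}(3), with
\[
[2M^\circ+r^\circ,r^\circ]_p\le C(|\theta|+\|r\|_1)\|r\|_p .
\]
The second is covered by Theorem \ref{thm3}(1) and (2), since $\int\psi\Gamma_1dv=0$ and $\|\Gamma_1\|_3\le C|\theta|(\|r\|_0+|\theta'|)$.

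{\it Step 2. Variable density.} For $\frac12\le\rho(x)\le2$ define
\[
\cR_\rho a(x)=\int_\R\cR[a(x')]\Big(\int_{x'}^x\rho\Big)\,dx',
\]
with the obvious meaning for $a=\bd G$. It solves \eqref{lin} with $\rho\cL$ in place of $\cL$. Solutions of that problem are unique in $U$, by the change of variable $y=\int_0^x\rho$.

Let $\omega=e^{-\epsilon|x-x_0|}$ with $0\le\epsilon\le\s_*/2$. If $z=\int_{x'}^x\rho$, then $\omega(x)\le e^{2\epsilon|z|}\omega(x')$. Theorem \ref{thm3} and Step 1 therefore give
\begin{gather}
\int\|\cR_\rho\Sigma\|_q\,dx+\|\cR_\rho\Sigma\|_U\le C\cN,\label{R1}\\
\int\omega\|\cR_\rho\Gamma\|_p\,dx\le C\sup_x(|\theta|+\|r\|_1)\int\omega\,(|\theta'|+\|r\|_p)\,dx,\qquad p\in\{q,3\}.\label{R2}
\end{gather}

Given two densities $\rho_0,\rho_1$, let $z_t=\int_{x'}^x((1-t)\rho_0+t\rho_1)$. Then $|\partial_tz_t|\le2|z_t|\sup|\rho_1-\rho_0|$. Differentiating in $t$, we obtain
\begin{equation}\label{R3}
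\int\|(\cR_{\rho_1}-\cR_{\rho_0})a\|_q\,dx\le4\sup|\rho_1-\rho_0|\iint\big\|Z\cR[a(x')](z)\big\|_q\,dz\,dx' .
\end{equation}

{\it Step 3. Fixed point.} Let $X_\delta$ be the set of pairs $\mathsf x=(\theta,r)$ such that $\theta$ is even and absolutely continuous, $\theta(\infty)=0$, $r\in U$ is symmetric, and
\[
\|\mathsf x\|_X:=\int_\R(|\theta'|+\|r\|_q)\,dx+\|r\|_\infty\le\delta .
\]
For small $\delta$ we have $\frac12\le\rho\le2$. Define $\Phi(\theta,r)=(\tilde\theta,\tilde r)$ by
\[
\tilde r=\cR_\rho(\Sigma+\Gamma),\qquad\tilde\theta'=\int\chi(\rho\cL\tilde r+\cS+\Gamma)\,dv,\qquad\tilde\theta(\infty)=0 .
\]
By parity $\int\chi G_b\,dv=0$. So, as in \eqref{vth},
\begin{equation}\label{it}
v_3\partial_x\tilde r-\rho\cL\tilde r=\Sigma+\Gamma-\tilde\theta'\cdot v_3\Psi\mu .
\end{equation}
By uniqueness $\tilde r$ is symmetric, and hence $\tilde\theta$ is even. We claim that, for small $\delta$ and $\cN$, and for $\mathsf x,\mathsf x_0,\mathsf x_1\in X_\delta$,
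\begin{gather}
\|\Phi\mathsf x\|_X\le C_1(\cN+\delta^2),\qquad\|\tilde r\|_U\le C_1(\cN+\delta^2+\delta\|r\|_U),\label{F1}\\
\|\Phi\mathsf x_1-\Phi\mathsf x_0\|_X\le C_1(\cN+\delta)\|\mathsf x_1-\mathsf x_0\|_X .\label{F2}
\end{gather}

The bounds on $\int\|\tilde r\|_q$ and $\|\tilde r\|_U$ follow from \eqref{R1} and \eqref{R2}, with $\epsilon=0$ and $\epsilon=\s_*/2$ respectively. The bound on $\int|\tilde\theta'|$ then follows from its definition. By \eqref{sharp} and Lemma \ref{sup}(1), $\|\Gamma\|_\sharp\le C\delta^2$ and $\|\tilde\theta'\cdot v_3\Psi\mu\|_\sharp\le C\int|\tilde\theta'|$. Here the second bound in \eqref{sharp} is used for the terms with a factor $v_3$. Lemma \ref{sup}(3), applied to \eqref{it}, completes the proof of \eqref{F1}.

For \eqref{F2}, let $\Gamma^{(i)}$ correspond to $\mathsf x_i$, and write
\[
\tilde r_1-\tilde r_0=\cR_{\rho_1}(\Gamma^{(1)}-\Gamma^{(0)})+(\cR_{\rho_1}-\cR_{\rho_0})(\Sigma+\Gamma^{(0)}).
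\]
In $L^1(\R;L^1_q)$, the first term is at most $C\delta\|\mathsf x_1-\mathsf x_0\|_X$, by bilinearity of $Q$ and smoothness of $M$. The second is at most $C(\cN+\delta^2)\|\mathsf x_1-\mathsf x_0\|_X$, by \eqref{R3} and Theorem \ref{thm3}. The other parts of the norm are estimated as before. The difference of the equations \eqref{it} contains one new source, $(\rho_1-\rho_0)\cL\tilde r_0$. It is controlled by $\int\|\cL\tilde r_0\|_0dx+\|\cL\tilde r_0\|_\sharp\le C\|\Phi\mathsf x_0\|_X$. This proves the claim.

Take $\delta=2C_1\cN$ and $\delta_0$ small. The iterates $\Phi^n(0,0)$ stay in $X_\delta$, converge in $\|\cdot\|_X$, and satisfy $\|r\|_U\le C\cN$. By Fatou's lemma their limit lies in $X_\delta$ and obeys the same bound. By \eqref{F2} it is a fixed point. Then $F=M(\theta)+r$ is symmetric and solves \eqref{line}, hence \eqref{eq} and \eqref{bc}. The estimate \eqref{est} follows with the help of \eqref{flux}, whose proof does not use \eqref{ff}.

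{\it Step 4. Continuity and the far field.} Let $F=\mu+f\in U$ solve \eqref{line}, with $\sup_x\|f\|_1$ small. Then $\nu[F]\ge\nu/2$ and
\[
v_3\partial_xf+\nu[F]f=Q_+(2\mu+f,f)-\cK_-f+\Sigma .
\]
Lemma \ref{sup} gives
\begin{equation}\label{pt}
\|f(x)\|_1+\|\cT(\nu f)(x)\|_1\le C(\kappa*\|f\|_1)(x)+C\|\cT\Sigma(x)\|_1 .
\end{equation}
By \eqref{sharp}, $\lv\sup_x\cT\Sigma$ is integrable in $v$. Hence, by the same lemma, $\int_{|v_3|<\eta}\lv|f|\,dv\to0$ as $\eta\to0$, uniformly in $x$. Since $v_3f$ is continuous in $L^1_2$ on $[0,\infty)$, we get $f\in C([0,\infty);L^1_1)$.

For the function $F$ of Step 3, $\|f\|_1\le C|\theta|+\|r\|_1$ is bounded and $\int_x^{x+1}\|f\|_1\to0$. So $\kappa*\|f\|_1\to0$ at infinity. Also $\|\cT\Sigma(x)\|_1\to0$ by dominated convergence. Thus \eqref{ff} follows from \eqref{pt}, and $F$ is a solution.

{\it Step 5. Uniqueness.} Let $F$ be any solution with $\sup_x\|F-\mu\|_1\le\delta_1$. Put $\theta=\Theta(F-\mu)$ and $r=F-M(\theta)$. Then $r\in U$, $\Theta(r)=0$, $\theta(\infty)=0$, and $r$ has zero fluxes by (V). Moreover $\theta'=\int\chi\{Q(2M+r,r)+\cS\}dv$, so
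\[
|\theta'|\le C(\|r\|_1+\|\cS\|_0).
\]
By \eqref{R1} and \eqref{R2}, $\cR_\rho(\Sigma+\Gamma)\in U$. By \eqref{non} and linear uniqueness, it equals $r$. For $\epsilon>0$ the right side of \eqref{R2} is finite, and it can be absorbed if $\delta_1$ is small. This gives
\begin{equation}\label{apr}
\int\omega\,(|\theta'|+\|r\|_q)\,dx\le C\int\omega\,\big(\|\cR_\rho\Sigma\|_q+\|\cS\|_0\big)\,dx,
\end{equation}
uniformly in $0<\epsilon\le\s_*/2$ and $x_0$. Let $\epsilon\to0$, and use \eqref{pt} to bound $\|r\|_\infty$. We find $(\theta,r)\in X_{C(\delta_1+\cN)}$, and this pair is a fixed point of $\Phi$. Choose first $\delta_1$ and then $\delta_0$ small. By \eqref{F2}, the pair is the one found in Step 3.

{\it Step 6. Exponential decay.} Let $\s\le\min\{\s_*/4,\frac1{10}\}$ satisfy $k(4\s)\le k$, and take $\epsilon=2\s$ in \eqref{apr}. By Theorem \ref{thm3}(2), the right side is at most $C_\s\cN_{k,\s}e^{-\s|x_0|}$. Hence the same bound holds for $\int_{x_0}^{x_0+1}(|\theta'|+\|r\|_q)$. By summation it holds for $|\theta(x_0)|$, and so for $\int_{x_0}^{x_0+1}\|f\|_1$.

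Finally, $\|\cT\Sigma(x)\|_1\le C\cN_{k,\s}e^{-\s|x|}$ and $\kappa*\kappa\le Ce^{-|z|/9}$. Inserting \eqref{pt} into itself gives $\|f(x)\|_1\le C_\s\cN_{k,\s}e^{-\s|x|}$. \qed

\section{Proof of Theorem \ref{thm2}}\label{N}

{\it Step 1. Proof of (1).} By \eqref{bc} and \eqref{flux}, $F_b\in L^1_1$ and $G_b\in L^1_2$. The density $\rho=\rho_F$ is bounded. If $F\ge0$, then (V) gives
\[
1=\int v_3^2F\,dv\le\rho^{1/3}\Big(\int|v_3|^3F\,dv\Big)^{2/3}\le C\rho^{1/3}.
\]
So $\inf\rho>0$ in both cases, and the change of variable $y=\int_0^x\rho$ preserves $U$. By \eqref{line} and \eqref{id},
\[
(v_3\partial_y-\cB)F=a+\bd G_b,\qquad a=\cA F+\rho^{-1}Q(F^\circ,F^\circ).
\]
Lemma \ref{casc} gives $\int e^{\s_*|z|}\|h[a(y)](z)\|_3\,dz\le C_F\|F(y)\|_3$, so $h*a\in U$. Also $h[G_b^-]\in U$ by \eqref{U}. Therefore
\[
\bar F:=F-h*a+h[G_b^-]\in U,\qquad(v_3\partial_y-\cB)\bar F=\bd G_b^+ .
\]
Let $G^{(n)}=\one_{|v|\le n}G_b^+$. By Lemma \ref{comp}, $0\le h[G^{(n)}]\le\bar F$. Then \eqref{low} gives
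\[
c\|G^{(n)}\|_W\le C\|\bar F\|_U+C\|G_b\|_2 .
\]
Letting $n\to\infty$ yields $\cN<\infty$.

{\it Step 2. Proof of (2).} By \eqref{F2}, the solution satisfies $\|(\theta,r)-\Phi(0,0)\|_X\le C\cN^2$. Hence
\[
\Theta(F(0)-\mu)=\theta(0)=\lambda(G_b)+O(\cN^2),\qquad\lambda(G):=-\int_0^\infty\!\!\int\chi\,\cL\cR[G]\,dv\,dz .
\]
Since $\chi$ is bounded and supported in $|v|\le1$, it suffices to show that
\begin{equation}\label{lam}
|\lambda(G)|\ge c\|G^+\|_W-C\|G^-\|_W-C\|G\|_2\qquad\text{whenever }\int\psi G\,dv=0 .
\end{equation}
Both sides are continuous in $\|\cdot\|_W$, so we may assume that $G$ has compact support.

Consider the formula \eqref{form} for $\cR[G]$, with $h=h[G]$ and $\bJ=(J_0,\dots,J_4)$. By \eqref{c1} with $\s=0$,
\[
\int\Big(\|h\|_2+|\bJ'|+\sum_{i\le3}|J_i|+\|\tilde a+J_4\cL e_4\|_\cD\Big)\,dz\le C\|G\|_2 .
\]
Let $P=\cR[\cL e_4]$ and $\bar e=e_4+\int P\,dz$. The norm of $J_4*P-J_4\int P\,dz$ in $L^1(\R;L^1_1)$ is at most $\int|J_4'|\,dz\int|z|\,\|P\|_1dz\le C\|G\|_2$. It follows that
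\[
\int\big\|\cL\cR[G]+J_4\,\cL\bar e\big\|_0\,dz\le C\|G\|_2 .
\]
Integrating \eqref{vth} for $P$ over $\R$ gives $\cL\bar e=\bar\vartheta\cdot v_3\Psi\mu$, with a constant vector $\bar\vartheta$. Since $|v|^2-\zeta$ is bounded, we conclude that
\[
\lambda(G)=\bar\vartheta\int_0^\infty J_4\,dz+O(\|G\|_2)=\bar\vartheta\,\big(A[G^+]-A[G^-]\big)+O(\|G\|_2).
\]

It remains to check that $\bar\vartheta\ne0$. The construction in Lemma \ref{gau} shows that $\bar e\in H_\nu$, because $\int E\,dz=\nu^{-1}$. If $\bar\vartheta=0$, then $\bar e\in\mathbb N$, and so $\int v_3(|v|^2-5)\bar e\,dv=0$. But $P$ has zero fluxes, so this integral equals $\int v_3(|v|^2-5)e_4\,dv=1$. Thus $\bar\vartheta\ne0$, and \eqref{lam} follows from Lemma \ref{mom}. \qed

\end{document}
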